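\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}

\title{Arc-Intersection Queries amid Plates in Three Dimensions:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{plate} is a semi-algebraic set of constant complexity that lies in a plane in $\R^3$. Agarwal, Aronov, Ezra, Katz, and Sharir showed that $n$ plates in general position can be stored in $O^*(n^{4/3})$ space so that intersection queries with algebraic arcs take $O^*(n^{2/3})$ time. Their structure is a tree of polynomial partitions. Each node carries a second tree, with partitioning polynomials and algebraic decompositions of its own, for the arcs that lie in the zero set of the node's polynomial.

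We give a short proof of the same theorem in which the second tree does not appear. A smooth piece of the zero set borders only two cells of the partition, and the part of a plate on this piece can be recovered, by taking closures, from the two cells. The zero set therefore inherits the guarantee of the partition and needs no data structure of its own.
\end{abstract}

\section{Introduction}

In intersection searching one stores a set of geometric objects so that those met by a query object can be detected, counted, or reported quickly. Here the stored objects are plates in $\R^3$, such as triangles or disks, and the query is an algebraic arc. The direct approach maps each plate to a point of a parameter space and applies range searching. Its query time deteriorates as the boundaries of the plates require more parameters.

Agarwal, Aronov, Ezra, Katz, and Sharir~\cite[Theorem~2.1]{AAEKS} removed this dependence. They obtained $O^*(n^{4/3})$ storage and $O^*(n^{2/3})$ query time, whatever the shapes of the plates and the arcs.\footnote{The $O^*(\cdot)$ notation suppresses a factor $n^\eps$, where $\eps>0$ is as small as we like, and a constant that depends on $\eps$.} The purpose of this paper is to give a simpler proof of their theorem.

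\subsection{Related work}

The early structures for ray shooting amid triangles work in the four-dimensional space of lines~\cite{AM94,Pel}. Ezra and Sharir~\cite{ES} improved on them by partitioning $\R^3$ itself, using Guth's extension~\cite{Guth} of the polynomial partitioning of Guth and Katz~\cite{GK}. A triangle is \emph{narrow} in a cell of the partition if one of its edges enters the cell, and \emph{wide} if it meets the cell but its edges do not. The narrow triangles are few and are processed recursively. The wide ones are eventually replaced by their planes. Agarwal et al.~\cite{AAEKS} carried this plan over to plates and arcs. Their key idea is that a cylindrical algebraic decomposition (CAD) in five dimensions describes the pieces of a wide plate in terms of the three coefficients of its plane.

Guth's theorem says nothing about the zero set $Z(F)$ of the partitioning polynomial, and a query arc may well lie there. The usual remedy in such situations is to partition $Z(F)$ again, both in incidence geometry~\cite{KMSS,Zahl} and in range searching~\cite{AAEZ,AMS,MP}. Ezra and Sharir develop a separate planar ray-shooting structure for this case. Agarwal et al.~\cite[Section~6]{AAEKS} build a second partition tree on each zero set. It uses polynomials of much larger degree, a second notion of wide and narrow, a second CAD, and one-dimensional structures along the curves where two zero sets meet, and it has its own recurrences for storage and query time. We know of no other proof of their theorem.

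\subsection{Our results}

We prove the theorem of~\cite{AAEKS}, with the same hypotheses, bounds, and query types (Theorem~\ref{thm:main}), without partitioning any zero set by a further partitioning polynomial.

Let $F$ be Guth's polynomial, of degree at most $D$, for the boundaries of $m$ plates. Call a connected component of the smooth part of $Z(F)$ a \emph{face}. A face borders just two cells, so the boundaries of all but $O(m/D^2)$ plates avoid both. Suppose that $\Delta$ is such a plate, say a closed disk, and that its plane does not lie in $Z(F)$. Then $\Delta$ is the closure of $\Delta\setminus Z(F)$, so its trace on the face is determined by its traces on the two cells. These are in turn determined by the plane of $\Delta$ and a label of constant size. It does no harm if the boundary of $\Delta$ touches the face or runs along it. The same holds for an arbitrary plate, which is a Boolean combination of closures of open sets.

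We thus obtain a partition of \emph{all} of $\R^3$ with the three bounds that Guth's theorem gives for the open cells: $O(D^3)$ regions, $O(m/D^2)$ narrow plates per region, and $O(D)$ pieces per query arc. The data structure is then a single tree with one kind of internal node, and its analysis is a count of nodes level by level.

The recursion on narrow plates is due to~\cite{ES}. The five-dimensional CAD, the reduction to range searching in $\R^3$, and the choice of leaves of size about $n^{1/3}$ are due to~\cite{AAEKS}. Separating the smooth points of a zero set from the singular ones is a standard step; see, e.g.,~\cite{GK,ST}. What we add is the passage from cells to faces by closures (Lemmas~\ref{lem:frame}--\ref{lem:wide}). No statement of~\cite{AAEKS} is used. Besides textbook real algebraic geometry, we rely on two published theorems that~\cite{AAEKS} also relies on, Theorems~\ref{thm:range} and~\ref{thm:guth} below.

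\section{Searching amid Plates with a Query Arc}
\label{sec:main}

We first fix the setting. Each plate $\Delta$ comes with a supporting plane $h_\Delta$. It need not be closed, connected, or two-dimensional. After a generic rotation no supporting plane is vertical. For $\xi\in\R^3$, let $h_\xi$ be the plane $z=\xi_1x+\xi_2y+\xi_3$, and let $\Delta^*$ be the point $\xi$ with $h_\xi=h_\Delta$.

Let $\T$ be a set of $n$ plates in \emph{general position} in the sense of~\cite{AAEKS}: for some constant $\kappa$, no plane contains more than $\kappa$ plates, and no line lies in the supporting planes of more than $\kappa$ plates. We use this in the following form.
\begin{itemize}
\item[(G)] A set with at least two points lies in the supporting planes of at most $\kappa$ plates.
\end{itemize}

An \emph{arc} is the image of an interval under a continuous, injective, semi-algebraic map of constant complexity, and it is required to lie on an irreducible algebraic curve of constant degree.\footnote{The arcs of~\cite{AAEKS} are connected portions of such a curve that avoid its singular points. They are therefore simple arcs or simple closed curves. For the latter we use a half-open interval.} The interval may include or omit its ends, and it may be a single point. Restricting the map to a subinterval gives a \emph{subarc}, which obeys the same complexity bound. By B\'ezout's theorem, a polynomial of degree $d$ either vanishes on all of an arc or has at most $bd$ zeros on it, for a constant $b$.

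Given an arc $\gamma$, a query may ask whether $\gamma$ meets a plate (\emph{detection}), for the list of the plates that it meets (\emph{reporting}), or for the first point at which it meets one (\emph{arc shooting}). As in~\cite{AAEKS}, a \emph{counting} query asks for the total number of connected components of the sets $\gamma\cap\Delta$, for $\Delta\in\T$. More generally, each component may contribute the weight of its plate, taken from a semigroup.

We use the real RAM of~\cite{AAEKS}, in which algebraic operations on inputs of constant size, including root finding and quantifier elimination, take $O(1)$ time~\cite{BPR}. In particular, a first-order formula of constant size defines a semi-algebraic set of constant complexity.

\subsection{The overall data structure}

The only auxiliary structure that we need is the standard one for range searching.

\begin{theorem}[Agarwal and Matou\v{s}ek~\cite{AM94}; see also~\cite{AMS,MP}]
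\label{thm:range}
A set of $m$ weighted points in $\R^3$ can be stored in $O^*(m)$ space, in $O^*(m)$ expected time, so that the total weight of the points in a semi-algebraic range of constant complexity can be found in $O^*(m^{2/3})$ time. The $k$ points in the range can be listed in $O(k)$ further time. The structure is a tree of bounded degree and depth $O(\log m)$. It is searched from the root down, with $O(1)$ tests of constant complexity at each visited node.
\end{theorem}

A \emph{template} is a semi-algebraic set $\Phi\subseteq\R^3\times\R^3$. We view it as the three-parameter family of sets $\Phi(\xi)=\{p\mid(\xi,p)\in\Phi\}$. Given a finite collection of templates, we call a plate $\Delta$ \emph{wide} at a set $\tau\subseteq\R^3$ if
\begin{equation}
\label{eq:wide}
\Delta\cap\tau=\Phi(\Delta^*)\cap\tau
\end{equation}
for one of the templates $\Phi$, and \emph{narrow} at $\tau$ otherwise. The following lemma is proved in Section~\ref{sec:partition}.

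\begin{lemma}
\label{lem:partition}
There is a constant $c\ge2$ such that, for every integer $D\ge2$, there is an $m_0$ with the following property. Let $m\ge m_0$, and let $\X\subseteq\T$ consist of at most $m$ plates. In $O(m)$ expected time one can compute a partition of $\R^3$ into at most $cD^3$ semi-algebraic \emph{regions}, and a collection of $O(1)$ templates, all of constant complexity, such that
\begin{itemize}
\item[\rm(i)] any arc can be split, in $O(1)$ time, into at most $cD$ disjoint subarcs, each contained in one region;
\item[\rm(ii)] at each region, at most $cm/D^2$ plates of $\X$ are narrow.
\end{itemize}
The hidden constants depend on $D$, but $c$ does not.
\end{lemma}

Fix $\eps>0$ and an integer $D\ge\max\{2,c^{1/\eps}\}$. Put
\[
L=\lfloor\tfrac13\log_D n\rfloor\qquad\text{and}\qquad n_j=n\,(c/D^2)^j\quad\text{for }0\le j\le L .
\]
Then
\begin{equation}
\label{eq:L}
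n^{1/3}/D<D^L\le n^{1/3},\qquad c^{2L}\le n^\eps,\qquad n_j\ge n^{1/3}.
\end{equation}
We may assume that $n^{1/3}\ge m_0$, for otherwise $n=O(1)$.

We build a tree of depth $L$ in which a node $v$ of depth $j$ holds a set $\T_v$ of at most $n_j$ plates. The root holds $\T$. A node of depth $L$ is a leaf and merely lists its plates. At a node $v$ of depth $j<L$ we apply Lemma~\ref{lem:partition} to $\T_v$, with $m=n_j$, and do the following for each region $\tau$.
\begin{itemize}
\item The plates of $\T_v$ that are narrow at $\tau$ are passed to a new child $v_\tau$. There are at most $n_{j+1}$ of them.
\item Each wide plate is assigned to one template $\Phi$ that satisfies~\eqref{eq:wide}. Let $\W_{\tau,\Phi}$ be the set of plates assigned to $\Phi$. We store the points $\Delta^*$, for $\Delta\in\W_{\tau,\Phi}$, in the structure of Theorem~\ref{thm:range}.
\end{itemize}
Finally, we keep one more such structure on the points $\Delta^*$ of all the plates of $\T$.

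Condition~\eqref{eq:wide} can be tested in $O(1)$ time, so a node of depth $j$ takes $O^*(n_j)$ space and expected time. There are at most $(cD^3)^j$ such nodes, and by~\eqref{eq:L}
\[
(cD^3)^j\,n_j=c^{2j}D^jn\le n^{4/3+\eps}.
\]
Summing over the $O(\log n)$ levels, the storage and the expected preprocessing time are $O^*(n^{4/3})$.

\subsection{The query procedure}

Let $\gamma$ be the query arc, and let $\T_\gamma$ be the set of plates $\Delta$ with $|\gamma\cap h_\Delta|>b$. The plane of such a plate contains $\gamma$, so $|\T_\gamma|\le\kappa$ by~(G). We find these plates by one range query in the global structure and intersect each of them with $\gamma$ directly. Every other plate meets $\gamma$ in at most $b$ points.

The other plates are handled by a recursive procedure, which receives a node $v$ and a subarc $\gamma'$ of $\gamma$. It is first called with the root and $\gamma$. If $v$ is a leaf, it intersects $\gamma'$ with each plate of $\T_v\setminus\T_\gamma$. Otherwise it splits $\gamma'$ as in Lemma~\ref{lem:partition}(i) and takes two steps for each resulting subarc $\sigma$, contained in a region $\tau$.
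\begin{enumerate}
\item For each template $\Phi$ and each $i=1,\dots,b$, it queries the structure of $\W_{\tau,\Phi}$ with the constant-complexity range
\[
\bigl\{\,\xi\in\R^3\;\big|\;|\gamma\cap h_\xi|\le b\ \text{ and }\ |\sigma\cap\Phi(\xi)|\ge i\,\bigr\}.
\]
\item It calls itself with $v_\tau$ and $\sigma$.
\end{enumerate}

Since $\sigma\subseteq\tau$, equation~\eqref{eq:wide} gives $\sigma\cap\Phi(\Delta^*)=\sigma\cap\Delta$ for every $\Delta\in\W_{\tau,\Phi}$. Hence Step~1 finds each wide plate $\Delta\notin\T_\gamma$ exactly $|\sigma\cap\Delta|$ times. By induction on the height of $v$, Step~2 does the same for the narrow plates. The subarcs $\sigma$ partition $\gamma'$, so the call finds each $\Delta\in\T_v\setminus\T_\gamma$ exactly $|\gamma'\cap\Delta|$ times. This answers detection, counting, and semigroup queries. In a reporting query no plate is found more than $b$ times, and repetitions are removed by marking.

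There are at most $(cD)^j$ calls at depth $j$. Apart from recursion and output, a call costs $O^*(n_j^{2/3})$ if $j<L$ and $O(n_L)$ if $j=L$. By~\eqref{eq:L},
\[
(cD)^j\,n_j^{2/3}\le c^{2j}n^{2/3}\le n^{2/3+\eps}
\qquad\text{and}\qquad
(cD)^L\,n_L=c^{2L}n/D^L\le D\,n^{2/3+\eps}.
\]
The query time is therefore $O^*(n^{2/3})$, plus $O(k)$ for reporting $k$ plates.

\paragraph{Arc shooting.}
As in~\cite{AAEKS}, this query reduces to detection by parametric search~\cite{AM93,Meg}. We recall the argument. Suppose that $\gamma$ meets a plate. Let $\gamma_\beta$ be the part of $\gamma$ with parameter at most $\beta$, and let $\beta^*$ be the infimum of the values $\beta$ for which $\gamma_\beta$ meets a plate. A detection query with $\gamma_\beta$ certifies either $\beta^*\le\beta$ or $\beta^*\ge\beta$.

All our trees have depth $O(\log n)$, so the detection procedure for $\gamma_\beta$ can be run in $O(\log n)$ rounds of independent tests. The outcome of each test changes at only $O(1)$ values of $\beta$. We simulate the rounds for all $\beta$ in an open interval $J$ whose closure contains $\beta^*$. In each round we sort the $O^*(n^{2/3})$ critical values and shrink $J$ by binary search, using $O(\log n)$ detection queries, until it contains none of them. In the end the answer is the same for all $\beta\in J$. If it is yes, $\beta^*$ is the left end of $J$, and otherwise it is the right end. The total time is $O^*(n^{2/3})$.

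\medskip
Subject to Lemma~\ref{lem:partition}, we have proved the following.

\begin{theorem}
\label{thm:main}
Any $n$ plates of constant complexity in $\R^3$, in general position, can be stored in $O^*(n^{4/3})$ space, in $O^*(n^{4/3})$ expected time, so that detection, counting, semigroup, and arc-shooting queries with parametrized algebraic arcs of constant degree take $O^*(n^{2/3})$ time. The $k$ plates met by a query arc can be reported in $O^*(n^{2/3})+O(k)$ time. The complexity of the plates and of the arcs affects only the constant factors.
\end{theorem}

\section{Partitioning the Whole Space}
\label{sec:partition}

This section proves Lemma~\ref{lem:partition}. We write $\cl A$ for the closure of a set $A$.

\subsection{An overview of the tools}

\begin{theorem}[Guth~\cite{Guth}; algorithm by Agarwal, Aronov, Ezra, and Zahl~\cite{AAEZ}]
\label{thm:guth}
Given at most $m$ semi-algebraic sets in $\R^3$, each of constant complexity and of dimension at most one, and a constant $D$, one can compute in $O(m)$ expected time a nonzero polynomial $F$ of degree at most $D$ such that each connected component of $\R^3\setminus Z(F)$ meets at most $c_0m/D^2$ of the sets. The constant $c_0$ does not depend on $D$.
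\end{theorem}

We also use two textbook facts. First, the sign conditions of two polynomials of degree $O(D)$ in $\R^3$ have $O(D^3)$ connected components in all~\cite[Chapter~7]{BPR}.

Second, any finitely many semi-algebraic subsets of $\R^d$ admit a CAD, which is a partition of $\R^d$ into finitely many semi-algebraic \emph{pieces} such that each given set is a union of pieces~\cite{Col},~\cite[Chapter~5]{BPR}. If we fix an initial segment of the coordinates, the cross-section of a piece is empty or connected. In the plane, the $x$-projection of a piece is a point or an open interval $I$, and the piece is given over $I$ by $y=f(x)$ or by $f(x)<y<g(x)$. Here $f$ and $g$ are continuous semi-algebraic functions on $I$, or $\pm\infty$. For input of constant size, a CAD has constant size and takes $O(1)$ time to compute.

\subsection{Constructing the regions}

We begin by choosing the curves to which Theorem~\ref{thm:guth} is applied. For a closed triangle or disk, the next lemma needs only one set $U$, the relative interior.

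\begin{lemma}
\label{lem:frame}
For each plate $\Delta$ one can compute, in $O(1)$ time, $O(1)$ relatively open semi-algebraic sets $U\subseteq h_\Delta$ of constant complexity such that $\Delta$ is a Boolean combination, within $h_\Delta$, of their closures.
\end{lemma}

\begin{proof}
Use $x,y$ as coordinates on $h_\Delta$, and take a planar CAD for $\Delta$. It suffices to treat one piece. A piece over a point is a Boolean combination of closed halfplanes, and so is the slab over an open interval $I$. Within that slab, a piece is a Boolean combination of conditions $y\le f(x)$ and $y\ge f(x)$, with $f$ continuous on $I$. These conditions define, within the slab, the closures of the open sets $\{x\in I,\ y<f(x)\}$ and $\{x\in I,\ y>f(x)\}$.
\end{proof}

The \emph{frame} of $\Delta$ is the union of the boundaries, relative to $h_\Delta$, of these sets $U$. It has constant complexity and dimension at most one. Apply Theorem~\ref{thm:guth} to the frames of the plates of $\X$, and replace the resulting polynomial $F$ by its square-free part, which has the same zero set. Put $G=\|\nabla F\|^2$. The regions are
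\begin{itemize}
\item the \emph{cells}, which are the connected components of $\{F\ne0\}$;
\item the \emph{faces}, which are the connected components of $\{F=0,\ G\ne0\}$;
\item the singular set $\Sigma=\{F=G=0\}$.
\end{itemize}
There are $O(D^3)$ regions, by the bound on sign conditions.

Property~(i) follows from B\'ezout's theorem. If $F$ does not vanish identically on an arc, cut the arc at the $O(D)$ zeros of $F$. If $F$ does and $G$ does not, cut it at the $O(D)$ zeros of $G$. In both cases each cut point is a subarc by itself, and each remaining subarc, being connected, lies in one cell or in one face. If both polynomials vanish identically, the whole arc lies in $\Sigma$.

We say that a cell \emph{borders} a region if its closure meets that region.

\begin{lemma}
\label{lem:two}
Each region other than $\Sigma$ is bordered by at most two cells.
\end{lemma}

\begin{proof}
Cells are open and disjoint, so a cell is bordered only by itself. Let $p$ be a point of a face. Since $\nabla F(p)\ne0$, we can take $F$ as one of three local coordinates near $p$. Let $N$ be a small ball around $p$ in these coordinates. The half-balls $N\cap\{F>0\}$ and $N\cap\{F<0\}$ are connected, so they lie in two cells $\omega^+$ and $\omega^-$. For every $q\in N\cap Z(F)$, these are exactly the cells whose closures contain $q$. Thus the pair $(\omega^+,\omega^-)$ is locally constant on the face, and hence constant.
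\end{proof}

\subsection{Constructing the templates}

Following~\cite{AAEKS}, consider the map $\R^5\to\R^3$ that sends $(\xi,x,y)$ to the point of $h_\xi$ above $(x,y)$. Take a CAD of $\R^5$, with the coordinates of $\xi$ first, for the preimages of $Z(F)$ and of $\Sigma$. For a piece $C$ and for $\xi\in\R^3$, put
\[
C(\xi)=\{(x,y,z)\in h_\xi\mid(\xi,x,y)\in C\}.
\]
For fixed $\xi$, the nonempty sets $C(\xi)$ partition $h_\xi$. Each of them is connected and lies in $\R^3\setminus Z(F)$, in $Z(F)\setminus\Sigma$, or in $\Sigma$. Hence each lies in a single region.

The templates are all the Boolean combinations of the sets
\[
\{(\xi,p)\mid p\in\cl C(\xi)\},
\]
where $C$ ranges over the pieces. Closure is a first-order notion, so there are $O(1)$ templates, each semi-algebraic of constant complexity. With this choice, a plate $\Delta$ is wide at $\tau$ if it agrees on $\tau$ with some Boolean combination of the sets $\cl C(\Delta^*)$. Complements may be taken within $h_\Delta$, since $h_\Delta$ is the union of all these sets.

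\begin{lemma}
\label{lem:wide}
Let $\Delta\in\X$.
\begin{itemize}
\item[\rm(a)] Let $\tau$ be a cell or a face. If $h_\Delta\not\subseteq Z(F)$ and the frame of $\Delta$ avoids every cell that borders $\tau$, then $\Delta$ is wide at $\tau$.
\item[\rm(b)] If $h_\Delta\cap\Sigma$ is finite, then $\Delta$ is wide at $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\xi=\Delta^*$.

(a) Since $\Delta$ is a Boolean combination of the sets $\cl U$ of Lemma~\ref{lem:frame}, it suffices to show, for each $U$, that
\begin{equation}
\label{eq:closure}
\tau\cap\cl U=\tau\cap\bigcup_{C:\ C(\xi)\subseteq U}\cl C(\xi).
\end{equation}
The right-hand side is clearly contained in the left. Conversely, let $p\in\tau\cap\cl U$. The restriction of $F$ to $h_\Delta$ is a nonzero polynomial and $U$ is open in $h_\Delta$, so $U\setminus Z(F)$ is dense in $U$. Now $U\setminus Z(F)$ is the union of finitely many sets $U\cap C(\xi)$, each with $C(\xi)$ contained in a cell. Hence
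\[
p\in\cl\bigl(U\cap C(\xi)\bigr)
\]
for some such $C$. The cell that contains $C(\xi)$ has $p$ in its closure, so it borders $\tau$ and avoids the frame. Thus the connected set $C(\xi)\subseteq h_\Delta$ meets $U$ but not its boundary, and therefore $C(\xi)\subseteq U$. As $p\in\cl C(\xi)$, this proves~\eqref{eq:closure}.

(b) Each point of $h_\Delta\cap\Sigma$ lies in a connected set $C(\xi)\subseteq h_\Delta\cap\Sigma$, which must consist of that point alone. So $\Delta\cap\Sigma$ is a union of sets $\cl C(\xi)$.
\end{proof}

\subsection{Counting the narrow plates}

Call a plate \emph{exceptional} if $h_\Delta\subseteq Z(F)$ or if $h_\Delta\cap\Sigma$ is infinite. At most $D$ planes lie in $Z(F)$, so at most $\kappa D$ plates are of the first kind. For the second kind, recall that $F$ is square-free. The complex variety $\{F=0,\ \nabla F=0\}$, which contains $\Sigma$, therefore has dimension at most one, and the number of its irreducible components is bounded in terms of $D$. If $h_\Delta\cap\Sigma$ is infinite, then $h_\Delta$ contains infinitely many real points of one component, and hence all its real points. By~(G), this happens for at most $\kappa$ plates per component. Altogether there are at most $e$ exceptional plates, where $e$ depends only on $D$ and $\kappa$.

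Put $m_0=eD^2$. By Lemma~\ref{lem:wide}, a plate that is narrow at $\Sigma$ is exceptional. A plate that is narrow at another region is either exceptional or has a frame that meets a cell bordering the region. By Lemma~\ref{lem:two} and Theorem~\ref{thm:guth}, for $m\ge m_0$ the number of narrow plates at any region is at most
\[
e+2c_0m/D^2\le(2c_0+1)\,m/D^2 .
\]
This is property~(ii). The frames and $F$ take $O(m)$ expected time to compute, and the regions and the templates take $O(1)$ further time. This completes the proof of Lemma~\ref{lem:partition}, and with it the proof of Theorem~\ref{thm:main}.\hfill$\square$

\section{Discussion}

The proof never bounds the number of plate boundaries that meet $Z(F)$, and no useful bound exists. For instance, the plates may be disks whose boundary circles all lie on one sphere contained in $Z(F)$. What~\eqref{eq:closure} shows is that such boundaries cost nothing, because they are already described by $F$ and the supporting planes.

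We have not revisited the other results of~\cite{AAEKS}, namely the trade-offs between storage and query time and the structures in which the query is a plate or the input is not flat. Two questions seem natural.
\begin{itemize}
\item Can closures also replace the zero-set structures when the input consists of arcs and the query is a plate?
\item In higher dimensions, the singular set of $Z(F)$ need not be a curve, and general position no longer disposes of it. Can its strata still inherit useful bounds from the cells that border them?
\end{itemize}

\end{document}
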